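\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Corners of prescribed volume in dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subseteq[0,R]^d$ be measurable. How dense can $A$ be without containing points $x,x+t_1e_1,\dots,x+t_de_d$ with $t_i>0$ and $t_1\cdots t_d=1$? For $d=2$, Bulj and Kova\v{c} placed the largest such density between $R^{-1}\log R$ and $(\log R)^{-1/4+o(1)}$, up to constants. We prove that it is $\exp(-\Theta(\sqrt{\log R}))$ for $d=2$ and $R^{-\Theta(1)}$ for every $d\ge3$. This answers, for measurable colourings, a question on bounds in Graham's theorem about monochromatic simplices of unit volume. The upper bounds adapt the anisotropic blow-up and spectral gap method of Bruce and Pramanik. The planar lower bound comes from random lattices, together with a device that lets one constraint serve many scales at once.
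\end{abstract}

\maketitle

\section{Introduction}

A density theorem asserts that any set occupying a large enough proportion of a cube contains a prescribed configuration. The correct proportion is seldom known. This article determines it, up to constant factors in the exponent, for axis-parallel right simplices of fixed volume.

We use the following terms. Throughout, $d\ge2$, the vectors $e_1,\dots,e_d$ form the standard basis of $\R^d$, and $|A|$ is the Lebesgue measure of $A$.
\begin{itemize}
\item A \emph{unit corner} is a set
\[
\{x,\ x+t_1e_1,\ \dots,\ x+t_de_d\},\qquad t_1,\dots,t_d>0,\quad t_1\cdots t_d=1.
\]
In the plane this is the \emph{hyperbolic corner} $\{(x,y),(x+t,y),(x,y+1/t)\}$.
\item $\Delta_d(R)$ is the supremum of $|A|/R^d$ over measurable sets $A\subseteq[0,R]^d$ that contain no unit corner.
\item $\varrho_d(r)$ is the infimum of those $R$ for which every measurable $r$-colouring of $[0,R]^d$ has a monochromatic unit corner.
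\end{itemize}

A unit corner spans a simplex of volume $1/d!$, and any other volume reduces to this one by a dilation. Unit corners cannot shrink to a point, so the Lebesgue density theorem does not produce them. They are, however, preserved by positive diagonal matrices of determinant one, and each leg can range over about $\log R$ dyadic scales inside $[0,R]^d$. The problem is to find the cost in density of avoiding all these shapes simultaneously.

Graham \cite{Gr} proved in 1980 that every finite colouring of $\R^d$ has a monochromatic unit corner. His proof iterates van der Waerden's theorem, and he asked whether reasonable bounds are possible. Kova\v{c} \cite[Problem 1]{Ko} stated the continuous form of this question: how large must $R$ be, in terms of $r$, for every $r$-colouring of $[0,R]^{d'}$ to have a monochromatic right-angled $d$-simplex of unit volume, where $d'\ge d\ge2$? Bulj and Kova\v{c} \cite{BK} took up the problem of estimating $\Delta_2(R)$.

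\subsection{Statement of results}
The letters $c,C$ denote positive constants that depend at most on $d$, unless stated otherwise. The same applies to constants implicit in $\lesssim$ and $O(\cdot)$.

\begin{theorem}\label{thm:plane}
For all sufficiently large $R$,
\[
\exp\big(-C\sqrt{\log R}\big)\le\Delta_2(R)\le\exp\big(-c\sqrt{\log R}\big).
\]
\end{theorem}

The plane is exceptional in this respect.

\begin{theorem}\label{thm:high}
If $d\ge3$, then $R^{-d}\le\Delta_d(R)\le R^{-c}$ for all sufficiently large $R$.
\end{theorem}

The lower bound in Theorem \ref{thm:high} is given by the cube $[0,1)^d$. The lower bound in Theorem \ref{thm:plane} follows, on taking the largest colour class in $[0,R]^2$, from a construction that avoids all four orientations of the corner.

\begin{theorem}\label{thm:colouring}
For all sufficiently large $R$, there is a Borel colouring of $\R^2$ with at most $\exp(C\sqrt{\log R})$ colours that has no monochromatic triple $(x,y)$, $(x+t_1,y)$, $(x,y+t_2)$ with $|t_1t_2|=1$ and $R^{-1}\le|t_1|\le R$.
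\end{theorem}

\begin{corollary}\label{cor}
For all sufficiently large $r$,
\[
r^{c\log r}\le\varrho_2(r)\le r^{C\log r},\qquad\text{and}\qquad r^{c}\le\varrho_d(r)\le r^{C}\quad\text{if }d\ge3.
\]
\end{corollary}

A measurable colouring of $[0,R]^{d'}$ is measurable on almost every $d$-dimensional coordinate slice. Corollary \ref{cor} therefore answers \cite[Problem 1]{Ko} for measurable colourings and all $d'\ge d\ge2$.

The closest earlier result is \cite[Theorem 1]{BK}, which states that
\[
\frac{\log R}{R}\lesssim\Delta_2(R)\lesssim\Big(\frac{\log\log R}{\log R}\Big)^{1/4}.
\]
Theorem \ref{thm:plane} improves both sides. Its upper bound also improves the density bound $O(1/\log R)$ of Bardestani and Mallahi-Karai \cite{BM} (see \cite[Theorem 10]{Ko}), which requires $A$ to avoid even the pairs $(x+t,y),(x,y+1/t)$. For simplices, Kova\v{c} \cite[Theorem 1]{Ko} obtained the density threshold $(C/\log R)^{1/(9d^2)}$ and the measurable colouring bound $\exp(Cr^{9d^2})$. He needs an extra dimension, $d'\ge d+1$, in which the last leg may rotate.

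The function in Theorem \ref{thm:plane} has the shape of Behrend's bound \cite{Be} for progression-free sets. That shape also appears in the lower bound for linear corners $(x,y),(x+t,y),(x,y+t)$ in the integer grid, where the upper bound of \cite{JLLOS} has a smaller power of the logarithm in the exponent. For hyperbolic corners the two powers agree.

Several questions remain. We do not determine the optimal constants in either theorem. Our upper bounds use measurability, so they say nothing about arbitrary colourings. Theorem \ref{thm:colouring} concerns only triangles whose legs are parallel to the axes.

\subsection{Proof structure}
The upper bounds grow out of the method of Bruce and Pramanik \cite{BP}, which extends that of Kuca, Orponen, and Sahlsten \cite{KOS}. Those authors find a dyadic box, adapted to the scaling of the pattern, in which a set has nearly maximal Hausdorff content. The blow-up of the set then carries a measure with bounded energy and a spectral gap, and curvature controls the frequencies beyond the gap. A corner is sensitive to the individual axis-parallel slices of a set, so we need such information for most slices at once, in boxes of a prescribed volume. We obtain it by counting entropy across scales, as in the method of local entropy averages \cite{HS}.

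Section \ref{sec:upper} deduces the upper bounds from three propositions.
\begin{itemize}
\item Proposition \ref{prop:gap} finds a planar corner in a set of density $\alpha$ whose slices have a gap of about $\log(1/\alpha)$ dyadic scales. It uses the smoothing inequality of \cite{BK}, a variant of that of Christ, Durcik, and Roos \cite{CDR}.
\item Proposition \ref{prop:regular} shows that, for $d\ge3$, slices of nearly maximal content suffice.
\item Proposition \ref{prop:full} provides such slices at most scales when $\alpha\ge R^{-c}$.
\end{itemize}
They are proved in Sections \ref{sec:gap}, \ref{sec:regular}, and \ref{sec:full}. Section \ref{sec:lattices} records two facts about random lattices, which are used in Section \ref{sec:lower} to prove Theorem \ref{thm:colouring}. Two routine lemmas are proved in the Appendix.

\section{Dense sets contain unit corners}\label{sec:upper}

\subsection{Standardization}
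Let $n$ be the integer with $R\le2^n<2R$, and let $A\subseteq[0,R]^d$ have positive measure. After removing a null set, we may assume that $A$ is a Borel subset of $[0,2^n)^d$. Put
\[
f=\one_A,\qquad d\mu=|A|^{-1}f\,dx,\qquad \alpha=2^{-nd}|A|,\qquad L=\log(1/\alpha).
\]
Since $|A|/R^d\le2^de^{-L}$, our task is to bound $L$ from below when $A$ has no unit corner.

A \emph{dyadic segment} of direction $i$ and length $2^{-j}$ is a set
\begin{equation}\label{segment}
I=\{z+u2^{-j}e_i\colon 0\le u<1\},\qquad z\in\R^d,\quad z_i\in2^{-j}\Z.
\end{equation}
For fixed $i$ and $j$ these segments partition $\R^d$. Let $E^i_jg(x)$ be the mean of $g$ over the one that contains $x$. For functions of one variable we write $E_j$. Define
\[
H_i(j)=\int\log(E^i_jf)\,d\mu .
\]
The following standard facts are proved in the Appendix.

\begin{lemma}\label{lem:entropy}
Let $-n\le j\le k$ and $\beta>0$. Then
\begin{enumerate}[(a)]
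\item $-L\le H_i(j)\le H_i(k)\le0$;
\item $\|E^i_kf-E^i_jf\|_1\le|A|\sqrt{2(H_i(k)-H_i(j))}$;
\item $\mu\{E^i_jf<\beta\}\le\beta/\alpha$.
\end{enumerate}
\end{lemma}

\subsection{Three key propositions}

\subsubsection{A long spectral gap in the plane}
Condition \eqref{gap} below is our form of the spectral gap. It says that typical slices of $A$ have almost no structure between two scales.

\begin{proposition}\label{prop:gap}
There is an absolute constant $C_0$ with the following property. Let $d=2$, and let $K\ge C_0(1+L)$ be an integer. Let $a_1,a_2$ be integers with $a_1+a_2=0$ and $|a_1|\le n-5$. If
\begin{equation}\label{gap}
\|E^i_{a_i+K}f-E^i_{a_i-5}f\|_1\le|A|/2000\qquad\text{for }i=1,2,
\end{equation}
then $A$ contains a unit corner.
\end{proposition}

\subsubsection{Slices of nearly maximal content}
A bounded Borel function $\nu\colon\R\to[0,\infty)$ that vanishes outside $[0,1)$ is called \emph{$\varepsilon$-full} if
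\begin{equation}\label{full}
\int\nu\ge1-\varepsilon\qquad\text{and}\qquad\int_J\nu\le|J|^{1-\varepsilon}\quad\text{for all dyadic intervals }J\subseteq[0,1).
\end{equation}
This corresponds to the high-density condition on Hausdorff content in \cite{BP,KOS}.

Fix a positive integer $s$ such that $\rho=2^{-s}$ satisfies $(2\rho)^{1/2}\le1/(4d)$. Fix also a smooth function $\psi\ge0$ with compact support in $(-\log2,\log2)$ and $\psi(0)>0$. For $u\in[0,1)$ put
\[
\nu_u(w)=\psi(w)\,\nu(u+\rho e^w),\qquad w\in\R.
\]
Thus $\nu_u$ records, in logarithmic coordinates, the distances from $u$ to the mass of $\nu$. We write $\widehat g(\lambda)=\int g(w)e^{-2\pi i\lambda w}\,dw$, and we call $u$ \emph{$\theta$-regular} for $\nu$ if $\|\widehat{\nu_u}-\widehat\psi\|_3\le\theta$.

\begin{proposition}\label{prop:regular}
For each $d\ge3$ there exist $\theta>0$ and $0<\varepsilon<1/(4d^2)$ with the following properties.
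\begin{enumerate}[(a)]
\item If $\nu$ is $\varepsilon$-full, then the integral of $\nu$ over the points that are not $\theta$-regular for $\nu$ is at most $1/(2d)$.
\item If $\nu^1,\dots,\nu^d$ are $\varepsilon$-full and each $u_i$ is $\theta$-regular for $\nu^i$, then there exist $t_1,\dots,t_d>0$ with $t_1\cdots t_d=\rho^d$ and $\nu^i(u_i+t_i)>0$ for every $i$.
\end{enumerate}
\end{proposition}

\subsubsection{Existence of full blow-ups}
Let $G\subseteq A$ be a Borel set, and let $I$ be a segment \eqref{segment} on which $f$ has mean $m_I>0$. The \emph{blow-up} of $G$ on $I$ is the function
\[
\nu^{G,I}(u)=m_I^{-1}\,\one_G(z+u2^{-j}e_i),\qquad 0\le u<1,
\]
extended by zero to $\R$.

\begin{proposition}\label{prop:full}
For each $\varepsilon\in(0,1/2)$ there exists $c(\varepsilon)>0$ such that the following holds when $n$ is large in terms of $\varepsilon$ and $L\le c(\varepsilon)n$. For each direction $i$, and for all but at most $\varepsilon n$ integers $a\in[-n,n]$, there is a Borel set $G\subseteq A$ such that
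\[
\mu\{x\in G\colon \nu^{G,I(x)}\text{ is $\varepsilon$-full}\}\ge1-2\varepsilon .
\]
Here $I(x)$ is the dyadic segment of direction $i$ and length $2^{-a}$ that contains $x$.
\end{proposition}

\subsection{Proof of the upper bounds, assuming Propositions \ref{prop:gap}--\ref{prop:full}}

\begin{proof}[Upper bound in Theorem \ref{thm:plane}]
Let $n\ge10$ and $K=\lceil C_0(1+L)\rceil$. For integers $a$ with $|a|\le n-5$, put
\[
S(a)=H_1(a+K)-H_1(a-5)+H_2(-a+K)-H_2(-a-5).
\]
Each increment $H_i(j+1)-H_i(j)$ contributes to at most $K+5$ of these quantities. Lemma \ref{lem:entropy}(a) therefore gives $\sum_aS(a)\le2(K+5)L$. There are at least $n$ values of $a$, so one of them has $S(a)\lesssim(1+L)^2/n$.

If $(1+L)^2\le cn$ for a small absolute constant $c$, then Lemma \ref{lem:entropy}(b) yields \eqref{gap} with $a_1=a$ and $a_2=-a$, and $A$ contains a unit corner. A set without unit corners must thus have $L\ge\sqrt{cn}-1$, as required.
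\end{proof}

\begin{proof}[Upper bound in Theorem \ref{thm:high}]
Take $\theta,\varepsilon$ from Proposition \ref{prop:regular}. It suffices to find a unit corner when $n$ is large and $L\le c(\varepsilon)n$. For an integer $b\in[0,n/d]$, set
\[
a_1=\dots=a_{d-1}=b-s,\qquad a_d=-(d-1)b-s.
\]
These integers lie in $[-n,n]$ and have sum $-ds$. Since $d\varepsilon n<n/d$, we can choose $b$ so that, for every $i$, Proposition \ref{prop:full} applies in direction $i$ with $a=a_i$. Let $G_i$ and $I_i(x)$ be the corresponding sets and segments. Let $u_i(x)\in[0,1)$ be the parameter of $x$ in $I_i(x)$, as in \eqref{segment}.

Call $x$ \emph{$i$-good} if $x\in G_i$, the blow-up $\nu^{G_i,I_i(x)}$ is $\varepsilon$-full, and $u_i(x)$ is $\theta$-regular for this blow-up. These are Borel conditions. Under $\mu$, and conditionally on $I_i(x)=I$, the parameter $u_i(x)$ has density $\nu^{A,I}$. This density equals $\nu^{G_i,I}$ at points of $G_i$. By Propositions \ref{prop:full} and \ref{prop:regular}(a), the points that are not $i$-good therefore have $\mu$-measure at most $2\varepsilon+1/(2d)<1/d$.

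Hence some $x\in A$ is $i$-good for every $i$. Proposition \ref{prop:regular}(b) gives $t_i>0$ with $x+2^{-a_i}t_ie_i\in G_i\subseteq A$ and $\prod_i2^{-a_i}t_i=2^{ds}\rho^d=1$.
\end{proof}

\begin{remark}
In both proofs a total entropy of at most $L$ is spread over about $n$ scales. For $d\ge3$ a gap of bounded length is enough, and one exists when $L/n$ is small. In the plane we use a gap of length about $L$, which requires $L^2/n$ to be small. Theorem \ref{thm:colouring} shows that this loss cannot be removed.
\end{remark}

\section{Random affine lattices}\label{sec:lattices}

Let $\mathcal X$ be the space of sets $g\Z^2+w$ with $g\in\SL_2(\R)$ and $w\in\R^2$. Choose a unimodular lattice $\Lambda_0$ according to the $\SL_2(\R)$-invariant probability measure, and then choose $w$ uniformly in $\R^2/\Lambda_0$. The law $\mathfrak m$ of $\Lambda=\Lambda_0+w$ is an $\SL_2(\R)$-invariant probability measure on $\mathcal X$.

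Siegel's mean value theorem \cite{Si} states that $\mathbb E\sum_{k\in\Lambda_0\setminus\{0\}}F(k)=\int F$ for continuous, compactly supported $F\colon\R^2\to\R$. The moment computation in the next lemma is well known; see \cite{At}.

\begin{lemma}\label{lem:hit}
If $\Omega,W\subset\R^2$ are disjoint compact sets, then
\[
\mathfrak m\{\Lambda\colon\Lambda\cap\Omega\ne\emptyset,\ \Lambda\cap W=\emptyset\}\ge|\Omega|\,(1-|\Omega|-|W|).
\]
\end{lemma}

\begin{proof}
Let $X=\#(\Lambda\cap\Omega)$. Let $Y$ count the pairs of distinct points $(z,z')$ of $\Lambda$ with $z\in\Omega$ and $z'\in\Omega\cup W$. The indicator of the event in question is at least $X-Y$. Averaging over $w$ gives $\mathbb EX=|\Omega|$, and together with Siegel's theorem it gives
\[
\mathbb EY=\mathbb E\sum_{k\in\Lambda_0\setminus\{0\}}\big|\Omega\cap((\Omega\cup W)-k)\big|=|\Omega|\,|\Omega\cup W|.\qedhere
\]
\end{proof}

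Let $N$ be a large integer. Two members of $\mathcal X$ are \emph{close} if every point of either one with norm at most $N^5$ lies within $N^{-6}$ of a point of the other.

\begin{lemma}\label{lem:cells}
For all sufficiently large $N$ there is a family of at most $N^{73}$ disjoint Borel subsets of $\mathcal X$, called cells, with total measure at least $1-10^{-3}$, such that any two members of the same cell are close.
\end{lemma}

\begin{proof}
There is an absolute constant $M$ such that the lattices $g\Z^2+w$ with $\|g\|,|w|\le M$ have measure at least $1-10^{-3}$. These parameters $(g,w)$ form a compact subset of $\R^6$. Write it as a union of $O(N^{72})$ compact sets of diameter at most $N^{-12}$.

Since $\|g^{-1}\|=\|g\|$, a point $gk+w$ of norm at most $N^5$ has $|k|\le M(N^5+M)$. It therefore moves by $O(N^{-7})$ as $(g,w)$ varies within one of these sets. We obtain the cells by taking the images of these sets in $\mathcal X$ and removing overlaps.
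\end{proof}

\section{Planar corners are avoidable with few colours}\label{sec:lower}

We first forbid all legs $t$ in one block $[1,N]$. Rows and columns receive labels from a set of size $N^{O(1)}$, and a point is admitted only if its two labels match. Imposing this separately on each block would lose a power of $R$. We instead chain the matchings together, so that the factor $N^{-O(1)}$ is lost only once and each further block loses a constant factor. The resulting density is $N^{-O(1)}\exp(-O(\log R/\log N))$.

\subsection{One block of scales}
Let $N$ be a sufficiently large integer, and put
\[
\delta=N^{-6},\qquad D=\delta\Z\cap[0,N^2),\qquad B=\#D=N^8,\qquad P=N^{74}.
\]
A \emph{matching} is an injective map from a subset of $\{1,\dots,P\}$ into $\{1,\dots,P\}$.

\begin{proposition}\label{prop:block}
There exist matchings $\pi_{\xi,\eta}$, indexed by $\xi,\eta\in D$, with the following properties.
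\begin{enumerate}[(i)]
\item $\sum_{\xi,\eta}\#\dom\pi_{\xi,\eta}\ge B^2P/500$.
\item $\pi_{\xi,\eta}$ is empty unless $\xi,\eta<N^2/2$.
\item Let $t\in[1,N]$ and $\xi,\xi',\eta,\eta'\in D$ satisfy $|\xi'-\xi-t|\le\delta$ and $|\eta'-\eta-1/t|\le\delta$. If $\pi_{\xi,\eta}(h)=g$ and $h\in\dom\pi_{\xi',\eta}$, then $g\notin\im\pi_{\xi,\eta'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the shears $U_t(u,v)=(u-tv,v)$ and $V_t(u,v)=(u,v-tu)$. They form one-parameter subgroups of $\SL_2(\R)$ and have norm at most $1+|t|$. The construction rests on the identity
\begin{equation}\label{identity}
V_{1/t}U_{-t}(u,v)=(u+tv,\,-u/t).
\end{equation}
Put $\kappa=1/(100\log N)$ and, for $k=1,2,3$,
\begin{align*}
\Omega&=\{(u,v)\colon 1\le v\le N,\ |uv|\le\kappa\},\\
W_k&=\{(u,v)\colon 2^{-k}\le u\le2^kN^2,\ |uv|\le2^k\kappa\}.
\end{align*}
Let $(u,v)\in\Omega$ and $t\in[1,N]$. Then $|u|\le\kappa$. So the first coordinate in \eqref{identity} lies in $[1-\kappa,N^2+\kappa]$, and the product of the two coordinates has absolute value at most $\kappa^2+\kappa$. Hence
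\begin{equation}\label{inclusion}
V_{1/t}U_{-t}\Omega\subseteq W_1\qquad\text{for }t\in[1,N].
\end{equation}
Moving a point of $W_2$ by at most $N^{-3}$ changes the product of its coordinates by at most $5/N\le2\kappa$. Hence
\begin{equation}\label{nbhd}
\text{the closed $N^{-3}$-neighbourhood of $W_k$ lies in $W_{k+1}$ for $k=1,2$.}
\end{equation}
The sets $\Omega$ and $W_3$ are disjoint, with $|\Omega|=1/50$ and $|W_3|=16\kappa\log(64N^2)\le12/25$. By Lemma \ref{lem:hit}, a random member of $\mathcal X$ meets $\Omega$ and misses $W_3$ with probability at least $1/100$.

\emph{Construction.} Sample $\Lambda_1,\dots,\Lambda_P,\Lambda_1',\dots,\Lambda_P'$ independently from $\mathfrak m$. Fix $\xi,\eta\in D$ with $\xi,\eta<N^2/2$. The lattices $\Lambda_h^*=V_{-\eta}U_\xi\Lambda_h$ are again independent with law $\mathfrak m$. For each cell $\mathcal C$ from Lemma \ref{lem:cells}, pair off as many indices $h$ with $\Lambda_h^*\in\mathcal C$ as possible with distinct indices $g$ such that $\Lambda_g'\in\mathcal C$.

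The numbers of indices of the two kinds are independent binomial variables with the same law. Their difference has expected absolute value at most $\sqrt{2P\mathfrak m(\mathcal C)}$. By the Cauchy--Schwarz inequality, the expected number of unpaired indices $h$ is at most
\[
10^{-3}P+\sqrt{2PN^{73}}\le P/500 .
\]
Retain a pair $(h,g)$ only if $U_\xi\Lambda_h$ meets $\Omega$ and misses $W_3$, and in that case set $\pi_{\xi,\eta}(h)=g$. The expected number of retained pairs is at least $P/100-P/500=P/125$.

For the remaining $\xi,\eta$, let $\pi_{\xi,\eta}$ be empty. This gives (ii). At least a quarter of all pairs $(\xi,\eta)$ were treated above, so some outcome of the sampling satisfies (i). Fix such an outcome.

\emph{Verification of (iii).} We first claim that, for all $\xi,\eta\in D$,
\begin{equation}\label{miss}
g\in\im\pi_{\xi,\eta}\quad\Longrightarrow\quad V_\eta\Lambda'_g\cap W_2=\emptyset.
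\end{equation}
Let $g=\pi_{\xi,\eta}(h)$, and suppose that $z\in V_\eta\Lambda_g'\cap W_2$. The point $V_{-\eta}z\in\Lambda'_g$ has norm $O(N^4)$, so it lies within $N^{-6}$ of a point of $V_{-\eta}U_\xi\Lambda_h$. Thus $z$ lies within $O(N^{-4})$ of a point of $U_\xi\Lambda_h$. By \eqref{nbhd}, that point belongs to $W_3$. This is impossible for a retained pair, and \eqref{miss} follows.

Now assume the hypotheses of (iii). Since $h\in\dom\pi_{\xi',\eta}$, there is a point $z\in U_{\xi'}\Lambda_h\cap\Omega$. The point
\[
z^*=V_{-\eta}U_{\xi-\xi'}z\in V_{-\eta}U_\xi\Lambda_h
\]
has norm $O(N^4)$. Since $\pi_{\xi,\eta}(h)=g$, there is $z'\in\Lambda_g'$ with $|z'-z^*|\le N^{-6}$. Using $|z|\le2N$, we obtain
\[
V_{\eta'}z'=V_{\eta'-\eta}U_{\xi-\xi'}z+O(N^{-4})=V_{1/t}U_{-t}z+O(\delta N^2+N^{-4}).
\]
The error is $O(N^{-4})$, so \eqref{inclusion} and \eqref{nbhd} give $V_{\eta'}z'\in W_2$. By \eqref{miss}, $g\notin\im\pi_{\xi,\eta'}$.
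\end{proof}

\subsection{Proof of Theorem \ref{thm:colouring}}
We compose the matchings along the digits of a point, in the manner of a permutation branching program \cite{Ba}. Take
\[
N=\big\lceil\exp\sqrt{\log R}\,\big\rceil,\qquad\ell=\big\lceil\sqrt{\log R}\,\big\rceil,
\]
so that $N^\ell\ge R$. For $x\in\R$, let $\langle x\rangle\in D$ be the reduction of $\delta\lfloor x/\delta\rfloor$ modulo $N^2$. For $|m|\le\ell$, define
\[
\xi_m(x)=\langle B^mx\rangle,\qquad\eta_m(y)=\langle B^{-m}y\rangle .
\]
Up to the factor $\delta$, these are consecutive base-$B$ digits of $x/\delta$ and $y/\delta$. As $m$ increases, the digits of $x$ become finer while those of $y$ become coarser.

Let $\tau_{-\ell},\dots,\tau_{\ell+1}$ be permutations of $\{1,\dots,P\}$. For a point $(x,y)$, write $\pi_m=\pi_{\xi_m(x),\eta_m(y)}$. Let $A_0$ be the set of $(x,y)\in\R^2$ for which
\begin{equation}\label{chain}
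\tau_{\ell+1}\circ\pi_\ell\circ\tau_\ell\circ\dots\circ\pi_{-\ell}\circ\tau_{-\ell}
\end{equation}
is defined at $1$ and sends $1$ to $1$.

\emph{Avoidance.} We claim that $A_0$ contains no triple $(x,y),(x+t,y),(x,y+1/t)$ with
\begin{equation}\label{range}
B^mt\in[1,N]\quad\text{for some }|m|\le\ell.
\end{equation}
Suppose that it does. Put $\xi=\xi_m(x)$, $\xi'=\xi_m(x+t)$, $\eta=\eta_m(y)$, and $\eta'=\eta_m(y+1/t)$. Let $h$ and $g$ be the input and output of $\pi_m$ when \eqref{chain} is evaluated at $1$ for the point $(x,y)$. Thus $\pi_{\xi,\eta}(h)=g$.

By (ii), we have $\xi,\eta<N^2/2$. Hence no multiple of $N^2$ is crossed when $B^mt\le N$ is added to $B^mx$, or when $1/(B^mt)\le1$ is added to $B^{-m}y$. It follows that
\begin{gather*}
|\xi'-\xi-B^mt|\le\delta,\qquad|\eta'-\eta-1/(B^mt)|\le\delta,\\
\xi_k(x+t)=\xi_k(x)\ \text{ for }k<m,\qquad\eta_k(y+1/t)=\eta_k(y)\ \text{ for }k>m.
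\end{gather*}

The maps applied before $\pi_m$ in \eqref{chain} are therefore the same for $(x+t,y)$ as for $(x,y)$. Since $(x+t,y)\in A_0$, we get $h\in\dom\pi_{\xi',\eta}$.

The maps applied after $\pi_m$ are the same for $(x,y+1/t)$ as for $(x,y)$. Their composition is injective, so $g$ is the only label that it sends to $1$. Since $(x,y+1/t)\in A_0$, we get $g\in\im\pi_{\xi,\eta'}$. This contradicts (iii) and proves the claim.

\emph{Density.} Membership in $A_0$ depends only on the image of $(\lfloor B^\ell x/\delta\rfloor,\lfloor B^\ell y/\delta\rfloor)$ in the finite group $\mathbb G=(\Z/B^{2\ell+1}\Z)^2$. Let $\alpha_0$ be the density of the corresponding subset of $\mathbb G$.

Choose the permutations independently and uniformly. Each of them sends the current label to a uniformly random one. A fixed point $(x,y)$ thus belongs to $A_0$ with probability
\[
\frac1P\prod_{m=-\ell}^{\ell}\frac{\#\dom\pi_m}{P}.
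\]
The digits of a uniform element of $\mathbb G$ are independent and uniform. By (i), some choice of permutations gives $\alpha_0\ge P^{-1}500^{-2\ell-1}$.

\emph{The colouring.} Let $r_0=\lceil\alpha_0^{-1}(1+\log\#\mathbb G)\rceil$. A family of $r_0$ independent random translates of our subset of $\mathbb G$ leaves at most $\#\mathbb G\,e^{-r_0\alpha_0}<1$ elements uncovered on average. So $r_0$ translates of $A_0$ cover $\R^2$. Colouring each point by the first translate that contains it gives a Borel colouring $\chi$ with no monochromatic corner in the range \eqref{range}.

Finally, colour $(x,y)$ by the list of the $32$ values
\[
\chi(\pm N^{-j}x,\pm N^jy),\qquad 0\le j\le7,
\]
with independent signs. Suppose that $|t_1t_2|=1$ and $R^{-1}\le|t_1|\le R$. Then $|t_1|\in N^{j-8m}[1,N]$ for some $0\le j\le7$ and $|m|\le\ell$. For this $j$ and suitable signs, the map $(x,y)\mapsto(\pm N^{-j}x,\pm N^jy)$ takes a triple with legs $t_1,t_2$ to a unit corner that satisfies \eqref{range}. The triple is therefore not monochromatic. The number of colours is at most $r_0^{32}$, and $\log r_0\lesssim\log N+\ell\lesssim\sqrt{\log R}$. \qed

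\subsection{Proof of Corollary \ref{cor}}
Every measurable $r$-colouring of $[0,R]^d$ has a class of density at least $1/r$, so $\varrho_d(r)\le R$ whenever $\Delta_d(R)<1/r$. This gives the upper bounds. The lower bound for $d=2$ follows from Theorem \ref{thm:colouring}, because both legs of a unit corner in $[0,R]^2$ lie in $[R^{-1},R]$. For $d\ge3$, give each half-open unit lattice cube its own colour. This uses at most $(R+1)^d$ colours. \qed

\section{A long spectral gap: Proof of Proposition \ref{prop:gap}}\label{sec:gap}

\subsection{The smoothing inequality}
Fix a smooth function $\zeta$ supported in $[1/2,2]$ with $0\le\zeta\le1$ and $\int\zeta=1$. Define
\[
\cN(f_0,f_1,f_2)=\iiint f_0(x,y)f_1(x+t,y)f_2(x,y+1/t)\,\zeta(t)\,dx\,dy\,dt,
\]
and, for $i=1,2$, let $\|g\|_{-\sigma,i}^2=\int_{\R^2}|\widehat g(\lambda)|^2(1+\lambda_i^2)^{-\sigma}\,d\lambda$. We quote the following result.

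\begin{theorem}[Bulj and Kova\v{c} {\cite[Lemma 5]{BK}}]\label{thm:smoothing}
There exists $\sigma>0$ such that
\[
|\cN(f_0,f_1,f_2)|\lesssim\|f_0\|_\infty\|f_1\|_{-\sigma,1}\|f_2\|_{-\sigma,2}
\]
for all bounded measurable functions $f_0,f_1,f_2\colon\R^2\to\R$ supported in $[-10,10]^2$.
\end{theorem}

We may take $\sigma\le1$. The next lemma is a dyadic version of \cite[Lemma 6]{BK}. It is deduced from Theorem \ref{thm:smoothing} in the Appendix.

\begin{lemma}\label{lem:error}
If $f$ is the indicator of a bounded Borel set $A\subset\R^2$ and $K\ge0$ is an integer, then
\[
|\cN(f,f,f)-\cN(f,E^1_Kf,E^2_Kf)|\lesssim2^{-\sigma K}|A|.
\]
\end{lemma}

\subsection{Proof of Proposition \ref{prop:gap}}
Replace $A$ by its image under the map $(x,y)\mapsto(2^{a_1}x,2^{a_2}y)$. This map preserves area, unit corners, and the collection of dyadic segments. For the new set, put $f_i^\flat=E^i_{-5}f$ and $f_i^\sharp=E^i_Kf$, and let $\gamma=1/2000$. Condition \eqref{gap} and Lemma \ref{lem:entropy}(c), applied before the rescaling, give
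\begin{equation}\label{rescaled}
\|f_i^\sharp-f_i^\flat\|_1\le\gamma|A|,\qquad\mu\{f_i^\flat<\alpha/10\}\le1/10 .
\end{equation}

Choose $p\in\R^2$ according to $\mu$, and independently choose $t$ with density $\zeta$. Put $p_1=p+te_1$ and $p_2=p+t^{-1}e_2$. Let $I_i(p)$ be the dyadic segment of direction $i$ and length $32$ that contains $p$. We estimate the probabilities of two further bad events.

First, suppose that $p_i\notin I_i(p)$. Then $p$ belongs to the set $Z_i$ of points whose $i$th coordinate lies in $[30,32)+32\Z$. We have $\int_{Z_i}f=\int_{Z_i}f_i^\sharp$ and $\int_{Z_i}f_i^\flat=|A|/16$. By \eqref{rescaled}, this event has probability at most $1/16+\gamma$.

Second, let $Y_i=\{f_i^\sharp<f_i^\flat/2\}$. By \eqref{rescaled}, $\int_{Y_i}f_i^\flat\le2\gamma|A|$. The expected length of $I_i(p)\cap Y_i$ is therefore
\[
\frac{32}{|A|}\int f\,E^i_{-5}\one_{Y_i}=\frac{32}{|A|}\int_{Y_i}f_i^\flat\le64\gamma .
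\]
The densities of $t$ and $1/t$ are bounded by $1$ and $4$, respectively. So the event $p_i\in I_i(p)\cap Y_i$ has probability at most $64\gamma$ for $i=1$ and at most $256\gamma$ for $i=2$.

These events and the events $f_i^\flat(p)<\alpha/10$ have total probability at most
\[
\tfrac18+322\gamma+\tfrac15<\tfrac12 .
\]
When none of them occurs, $f_i^\sharp(p_i)\ge f_i^\flat(p_i)/2=f_i^\flat(p)/2\ge\alpha/20$ for $i=1,2$. Hence
\[
\cN(f,f_1^\sharp,f_2^\sharp)\ge\alpha^2|A|/800.
\]
If $C_0$ is large enough, this exceeds the error in Lemma \ref{lem:error}. Then $\cN(f,f,f)>0$, and $A$ contains a unit corner. \qed

\section{Energy and curvature: Proof of Proposition \ref{prop:regular}}\label{sec:regular}

Throughout this section $\varepsilon\le1/24$ and $\nu$ is $\varepsilon$-full. Implicit constants do not depend on $\varepsilon$ or $\nu$. By \eqref{full}, we have $\int\nu\le1$, and every interval $J$ has mass $O(|J|^{23/24})$. Summing over dyadic distances gives the energy bound
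\begin{equation}\label{energy}
\iint|u-u'|^{-1/2}\nu(u)\nu(u')\,du\,du'\lesssim1.
\end{equation}

For an integrable function $g$, define $g_u$ in the same way as $\nu_u$. A change of variables gives
\begin{equation}\label{kernel}
\widehat{g_u}(\lambda)=\int g(v)\,k_\lambda(v-u)\,dv,\qquad k_\lambda(t)=\frac{\psi(\log(t/\rho))}{t}\,(t/\rho)^{-2\pi i\lambda}.
\end{equation}
Here $k_\lambda$ vanishes outside $(\rho/2,2\rho)$, is bounded by $O(1)$, and has Lipschitz constant $O(1+|\lambda|)$. Consequently, for integers $T\ge0$,
\begin{equation}\label{approx}
\big|\widehat{\nu_u}(\lambda)-\widehat{(E_T\nu)_u}(\lambda)\big|\lesssim(1+|\lambda|)2^{-T}.
\end{equation}

\subsection{Low frequencies}
This step is the spectral gap argument of \cite{BP,KOS}. By \eqref{full}, we have $E_T\nu\le2^{\varepsilon T}$ and $\int E_T\nu\ge1-\varepsilon$. Hence
\[
\|E_T\nu-\one_{[0,1)}\|_1\le2(2^{\varepsilon T}-1)+\varepsilon .
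\]
If $0\le u<1-2\rho$, then $(\one_{[0,1)})_u=\psi$. For such $u$, \eqref{kernel} and \eqref{approx} give
\begin{equation}\label{low}
|\widehat{\nu_u}(\lambda)-\widehat\psi(\lambda)|\lesssim(1+|\lambda|)2^{-T}+(2^{\varepsilon T}-1)+\varepsilon .
\end{equation}

\subsection{High frequencies}
We use a $TT^*$ argument with variable frequency, of the kind used by Stein and Wainger \cite{SW}.

\begin{lemma}\label{lem:high}
Let $X=2^j$ with $j\ge0$ an integer. Then
\[
\int_0^1\int_{X\le|\lambda|\le2X}|\widehat{\nu_u}(\lambda)|^3\,d\lambda\;\nu(u)\,du\lesssim X^{-1/8}.
\]
\end{lemma}

\begin{proof}
We first show that, for $|\lambda|\ge X$, $\lambda'\in\R$, and $u\ne u'$,
\begin{equation}\label{orth}
\Big|\int k_\lambda(v-u)\overline{k_{\lambda'}(v-u')}\,dv\Big|\lesssim(X|u-u'|)^{-1/2}.
\end{equation}
We may assume that $X|u-u'|\ge1$. The integral is over the interval on which $v-u$ and $v-u'$ both lie in $(\rho/2,2\rho)$. Its amplitude has bounded $C^1$ norm. Up to an additive constant, its phase is $-2\pi\Phi$, where $\Phi(v)=\lambda\log(v-u)-\lambda'\log(v-u')$. Direct calculation gives
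\[
\Phi'(v)+(v-u')\Phi''(v)=\frac{\lambda(u'-u)}{(v-u)^2},
\]
so $|\Phi'|+|\Phi''|\ge X|u-u'|$ on this interval.

Both derivatives are rational functions of bounded degree. The interval therefore splits into $O(1)$ pieces on each of which $\Phi'$ is monotone and one of $|\Phi'|,|\Phi''|$ is at least $X|u-u'|/2$ throughout. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} now gives \eqref{orth}.

Let $g=E_{2j}\nu$. By \eqref{full}, $\|g\|_2^2\le\|g\|_\infty\|g\|_1\le X^{2\varepsilon}$. For any measurable function $\lambda(u)$ with $X\le|\lambda(u)|\le2X$, there is a measurable unimodular function $\omega$ such that
\[
\int|\widehat{g_u}(\lambda(u))|\,\nu(u)\,du=\int g(v)\Big(\int\omega(u)k_{\lambda(u)}(v-u)\nu(u)\,du\Big)dv .
\]
Apply the Cauchy--Schwarz inequality in $v$, expand the square, and use \eqref{orth} and \eqref{energy}. This bounds the right side by $O(X^{\varepsilon-1/4})$. Since $\lambda(u)$ was arbitrary,
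\[
\int\sup_{X\le|\lambda|\le2X}|\widehat{g_u}(\lambda)|\;\nu(u)\,du\lesssim X^{\varepsilon-1/4}.
\]
Plancherel's theorem gives $\|\widehat{g_u}\|_2^2\lesssim\|g\|_2^2\le X^{2\varepsilon}$ for every $u$. The integral in the lemma, with $g_u$ in place of $\nu_u$, is thus $O(X^{3\varepsilon-1/4})=O(X^{-1/8})$.

Finally, \eqref{approx} gives $|\widehat{\nu_u}(\lambda)-\widehat{g_u}(\lambda)|\lesssim X^{-1}$ for $|\lambda|\le2X$. This difference contributes $O(X^{-2})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:regular}}
We first choose $\theta$ so that (b) holds. In logarithmic coordinates the constraint $t_1\cdots t_d=\rho^d$ is linear. It can therefore be detected by an $L^3$ bound on Fourier transforms, as for three-term progressions in \cite{LP}.

Let $\theta\le1$ and $F_i=(\nu^i)_{u_i}$. By \eqref{kernel}, $\|\widehat{F_i}\|_\infty\lesssim1$. Since $d\ge3$, regularity implies $\|\widehat{F_i}-\widehat\psi\|_d\lesssim\theta^{3/d}$. The functions $F_i$ are bounded and compactly supported, so their convolution is continuous. Fourier inversion and H\"older's inequality give
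\[
(F_1*\dots*F_d)(0)=\int\widehat{F_1}\cdots\widehat{F_d}=(\psi*\dots*\psi)(0)+O(\theta^{3/d}).
\]
The main term is positive, and we fix $\theta$ so small that the whole expression is positive. There are then $w_1,\dots,w_d$ with sum zero and $F_i(w_i)>0$ for every $i$. The numbers $t_i=\rho e^{w_i}$ satisfy (b).

For (a), split the frequencies at $|\lambda|=2^J$. By \eqref{low}, Lemma \ref{lem:high}, and the rapid decay of $\widehat\psi$,
\[
\int_0^{1-2\rho}\|\widehat{\nu_u}-\widehat\psi\|_3^3\,\nu(u)\,du\lesssim2^{-J/8}+2^J\big(2^{J-T}+(2^{\varepsilon T}-1)+\varepsilon\big)^3 .
\]
Choose $J$ large, then $T$ large, and then $\varepsilon<1/(4d^2)$ small, so that the left side is at most $\theta^3/(4d)$. By Markov's inequality, the irregular points of $[0,1-2\rho)$ have mass at most $1/(4d)$. The dyadic interval $[1-2\rho,1)$ has mass at most $(2\rho)^{1/2}\le1/(4d)$. This proves (a). \qed

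\section{Finding full blow-ups: Proof of Proposition \ref{prop:full}}\label{sec:full}

Fix $i$, and write $f_j=E^i_jf$. Put $v_j=|f_{j+1}-f_j|/f_j$, with $v_j=0$ where $f_j=0$. The function $f_{j+1}-f_j$ takes opposite values on the two halves of a dyadic segment of length $2^{-j}$. So $v_j$ is constant on each such segment, and $\int v_j\,d\mu=\|f_{j+1}-f_j\|_1/|A|$. Lemma \ref{lem:entropy} and the Cauchy--Schwarz inequality give
\begin{equation}\label{variation}
\sum_{-n\le j<2n}\int v_j\,d\mu\le\sqrt{6nL}.
\end{equation}

For an integer $a\in[-n,n]$, let $G_a$ be the set of $x\in A$ such that
\begin{equation}\label{Ga}
f_a(x)\ge2^{-\varepsilon n}\qquad\text{and}\qquad\sum_{a\le j<a+k}v_j(x)\le\frac{\varepsilon k}2\quad\text{for }1\le k\le n.
\end{equation}
Every $x\in G_a$ satisfies
\begin{equation}\label{growth}
f_{a+k}(x)\le2^{\varepsilon k}f_a(x)\qquad\text{for all }k\ge0.
\end{equation}
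For $k\le n$ this follows from $f_{j+1}\le e^{v_j}f_j$ and $e^{1/2}<2$. For $k>n$ it follows from $f_{a+k}\le1\le2^{\varepsilon n}f_a(x)$.

We next show that most of the sets $G_a$ are large. By Lemma \ref{lem:entropy}(c), the first condition in \eqref{Ga} fails on a set of $\mu$-measure at most $e^L2^{-\varepsilon n}$.

For the second condition we use the rising sun argument. Fix $x$, and select the least $a$ at which the condition fails, together with an interval $[a,a+k)$ that witnesses the failure. Repeat this among the integers from $a+k$ onward. The selected intervals are disjoint and cover all failures, and the mean of $v_j(x)$ exceeds $\varepsilon/2$ on each. The number of failures is thus at most $(2/\varepsilon)\sum_{-n\le j<2n}v_j(x)$. Integrating and using \eqref{variation}, we obtain
\[
\sum_{a=-n}^n\mu(A\setminus G_a)\le(2n+1)e^L2^{-\varepsilon n}+\frac2\varepsilon\sqrt{6nL}\le\varepsilon^3n,
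\]
provided $c(\varepsilon)$ is small and $n$ is large. Hence $\mu(A\setminus G_a)\le\varepsilon^2$ for all but at most $\varepsilon n$ values of $a$.

Fix such a value, and let $G=G_a$. Let $I$ be a segment of length $2^{-a}$ with $m_I>0$, and let $J\subseteq[0,1)$ be a dyadic interval of length $2^{-k}$. If the subsegment of $I$ corresponding to $J$ misses $G$, then $\int_J\nu^{G,I}=0$. If it contains a point $x\in G$, then \eqref{growth} gives
\[
\int_J\nu^{G,I}\le2^{-k}\,\frac{f_{a+k}(x)}{f_a(x)}\le|J|^{1-\varepsilon}.
\]
So the second condition in \eqref{full} always holds.

The nonnegative function $x\mapsto1-\int\nu^{G,I(x)}$ has $\mu$-mean $\mu(A\setminus G)\le\varepsilon^2$. By Markov's inequality, the first condition in \eqref{full} fails for a set of $x$ of $\mu$-measure at most $\varepsilon$. The set in the proposition therefore has measure at least $1-\varepsilon-\varepsilon^2\ge1-2\varepsilon$. \qed

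\section{Appendix}

\subsection{Proof of Lemma \ref{lem:entropy}}
Write $f_j=E^i_jf$. For $j\ge-n$, this function takes values in $[0,1]$, vanishes outside $[0,2^n)^d$, and has mean $\alpha$ on that cube. Since $E^i_j$ is a conditional expectation,
\[
H_i(j)=\frac1{|A|}\int f_j\log f_j,\qquad H_i(k)-H_i(j)=\frac1{|A|}\int f_k\log\frac{f_k}{f_j}.
\]
The first formula and Jensen's inequality give $-L\le H_i(j)\le0$. The second expression is the relative entropy of the probability densities $p=f_k/|A|$ and $q=f_j/|A|$. Pinsker's inequality $\|p-q\|_1^2\le2\int p\log(p/q)$ gives (b) and the monotonicity in (a). Finally, $\int_{\{f_j<\beta\}}f=\int_{\{f_j<\beta\}}f_j\le\beta2^{nd}$, which is (c). \qed

\subsection{Proof of Lemma \ref{lem:error}}
Let $g\in L^2(\R)$ have compact support and mean zero on every dyadic interval of length $2^{-K}$. Its primitive $F$ vanishes on $2^{-K}\Z$, so $\|F\|_2\le2^{-K}\|g\|_2$. Hence
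\[
\int|\widehat g(\lambda)|^2(1+\lambda^2)^{-1}\,d\lambda\le4\pi^2\|F\|_2^2\lesssim2^{-2K}\|g\|_2^2.
\]
Use H\"older's inequality to interpolate with Plancherel's identity, and apply the result on each line of direction $i$. For compactly supported $g\in L^2(\R^2)$, this gives
\begin{equation}\label{negative}
\|g-E^i_Kg\|_{-\sigma,i}\lesssim2^{-\sigma K}\|g\|_2 .
\end{equation}

The difference to be estimated equals
\[
\cN(f,\,f-E^1_Kf,\,f)+\cN(f,\,E^1_Kf,\,f-E^2_Kf).
\]
As in \cite{BK}, decompose the first argument over the squares $q+[0,1)^2$ with $q\in\Z^2$. In the term indexed by $q$, the other two arguments may be restricted to $Q_q=q+[0,3)^2$. This restriction commutes with $E^1_K$ and $E^2_K$, and these operators are contractions on $L^2$. After a translation, Theorem \ref{thm:smoothing} and \eqref{negative} bound each term by $O(2^{-\sigma K}|A\cap Q_q|)$. Every point lies in nine of the squares $Q_q$, so summing over $q$ completes the proof. \qed

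\end{document}
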